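# A short proof of McCleerey's asymptotics for singular Monge–Ampère and Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCleerey showed that, under a positivity hypothesis on ψ, the $m$-subharmonic envelope with prescribed singularity θψ is asymptotic to θψ and is locally bounded off the support of θ. We derive his theorem from one pointwise inequality. No supersolution has to be constructed: the subsolution for the complementary weight $1-\theta$ gives the upper bound. The proof also yields an error term with optimal exponent.

## 1. The theorem

Let $(\Omega,\omega)$ be a strongly $m$-pseudoconvex Kähler manifold of dimension $n$, where $1\le m\le n$. Put $dd^c=i\partial\bar\partial$. A real $(1,1)$-form α is *$m$-positive*, written $\alpha\ge_m0$, if $\alpha^k\wedge\omega^{n-k}\ge0$ for $1\le k\le m$. It is *strictly* $m$-positive at a point if $\alpha\ge_m c\,\omega$ there for some $c>0$. Fix a smooth bounded defining function $\rho\le0$ with $dd^c\rho\ge_m\omega$.

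We abbreviate $m$-subharmonic to $m$-sh, and write $H(u)=(dd^cu)^m\wedge\omega^{n-m}$. The Cegrell class $\mathcal E_m$ is the domain of definition of $H$: for $u\in\mathcal E_m$, we have $H(u_j)\to H(u)$ whenever locally bounded $m$-sh functions $u_j$ decrease to $u$.

Let $K_q(s)=s^q/q$ for $q\neq0$ and $K_0(s)=\log s$. We use the convention $0\cdot\infty=0$.

**Theorem 1** (McCleerey [M, Theorem 1.1]). *Let $\psi\in\mathcal E_m(\Omega)$ with $\psi\le-1$. Suppose that $S=\{\psi=-\infty\}$ is closed, that ψ is smooth off $S$, and that $H(\psi)$ is supported on $S$. Suppose that, for some $p\le0$ and $\delta,\varepsilon>0$, the function $h$ defined by $\psi=K_p(h)$ satisfies*
$$dd^ch\ge_m\varepsilon h^{1-\delta}\omega. \tag{1}$$
*Let $\theta\in C^2(\Omega)$ with $0\le\theta\le1$. Call an $m$-sh function φ a competitor if $\varphi\le\min\{0,\theta\psi+C\}$ for some constant $C$. Let $\psi_\theta$ be the upper semicontinuous regularization of the supremum of all competitors. Then:*

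- *(i) $H(\psi_\theta)=\mathbf 1_S\,\theta^mH(\psi)$;*
- *(ii) $\psi_\theta\ge\psi$;*
- *(iii) $\psi_\theta$ is locally bounded on $\Omega\setminus\operatorname{supp}\theta$;*
- *(iv) for every $z\in S$, $\psi_\theta(x)/\psi(x)\to\theta(z)$ as $x\to z$ with $x\notin S$.*

*If $p>-\delta/2$, then $\psi_\theta$ and θψ have the same singularity type: on each compact set, $\theta\psi-C\le\psi_\theta\le\theta\psi+C$ for some $C$.*

### Previous work

Åhag, Cegrell, Czyż and Pham [ACCH] constructed functions satisfying (i) and (ii) for $m=n$, and Hung and Phu [HP] did so for general $m$. Chu and McCleerey [CM] constructed weights with singularities along submanifolds.

Theorem 1 is due to McCleerey, and his is the only proof I know of. For the lower bound, he builds subsolutions from a chain of nested cutoffs and Riesz kernels, of length greater than $2|p|/\delta$. For the upper bound, he introduces linearized operators and "superweights", and constructs supersolutions by a second computation. He then proves a three-circles theorem for superweights and deduces a comparison result of Rashkovskii–Sigurdsson type.

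### What is new

We keep one idea from [M] and [CM]: add a milder kernel $K_{p+\gamma}(h)$ and complete the square. There are two simplifications.

1. **The lower bound implies the upper bound.** If φ is a competitor and $u_{1-\theta}$ is a subsolution for the weight $1-\theta$, then $\varphi+u_{1-\theta}$ is at least as singular as ψ. Looking at one maximum point gives $\varphi+u_{1-\theta}\le\psi$. This replaces the linearized operators, the supersolution computation, the three-circles theorem and its corollaries. It requires neither compactness of $S$ nor bounds on the derivatives of θ near $\partial\Omega$.
2. **One cutoff suffices.** A high power of a single cutoff replaces the chain, for all $p$ and δ.

The proof also gives, for each compact $L\subset\Omega$,
$$|\psi_\theta-\theta\psi|\le C_L\bigl(1+|K_{p+\delta/2}(h)|\bigr)\quad\text{on }L\setminus S. \tag{2}$$
The barriers in [M] reach only the exponents $p+\gamma$ with $\gamma<\delta/2$.

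Sections 2 and 3 prove Theorem 1. Section 4 shows that the exponent in (2) is optimal and treats the variant [M, Theorem 3.5]. No result of [M] is used.

### Standard facts

We use the following basic facts. See [BT, Bl], and see [LN, GN, KN] for non-flat metrics. Facts (F3) and (F4) are needed only for (i).

**(F1)** The $m$-positive forms make up a convex cone containing the semipositive forms. A strictly $m$-positive α has $\alpha^m\wedge\omega^{n-m}>0$. If φ is $m$-sh, $g$ is $C^2$, and $\varphi-g$ has a finite local maximum at $x$, then $dd^cg(x)\ge_m0$ [LN, Lemma 2.9].

**(F2)** A function that is $m$-sh and bounded above off a closed $m$-polar set $S$ extends across $S$ as an $m$-sh function. Every $m$-sh function satisfies $\varphi(z)=\limsup_{x\to z,\,x\notin S}\varphi(x)$. In particular, the inequalities defining a competitor need only be checked off $S$.

**(F3)** Mixed Hessian measures of locally bounded $m$-sh functions are positive and local. They are continuous along locally uniformly bounded monotone sequences, and they admit integration by parts.

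If $\varphi\le0$ is $m$-sh and bounded near a small closed coordinate ball $\bar B$, it has a *Poisson modification* $\hat\varphi$. This is an $m$-sh function with $\varphi\le\hat\varphi\le0$, equal to φ off $\bar B$, and satisfying $H(\hat\varphi)=0$ on $B$. The map $\varphi\mapsto\hat\varphi$ preserves order.

**(F4)** The class
$$\mathcal D=\{u\ m\text{-sh on }\Omega:\ A\psi\le u\le0\text{ for some }A>0\}$$
is contained in $\mathcal E_m$. This is the usual hereditary property of the Cegrell class [Ce]. Since it is usually stated in $\mathbb C^n$, the appendix gives a proof in our setting.

Applying (F3) to the truncations $\max(u,-j)$ shows that $H$ is local and homogeneous of degree $m$ on $\mathcal D$, and that $H(u+v)\ge H(u)$. It also gives Stokes' formula: $H(u)(W)=H(v)(W)$ if $u=v$ outside a compact subset of the open set $W\Subset\Omega$.

## 2. One inequality

All computations take place on $\Omega\setminus S$. The function $h$ is continuous and bounded on Ω, and it vanishes exactly on $S$. For $\gamma>0$ put
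$$w=K_{p+\gamma}(h)-K_{p+\gamma}(\sup h)\le0 .$$
This is a function of ψ with derivative $h^\gamma$. Hence
$$|w|\le C|\psi|\le C'h^{p-\gamma},\qquad w/\psi\to0\ \text{ as }h\to0. \tag{3}$$

Write $\alpha=dd^c\psi\ge_m0$ and $G=i\partial\psi\wedge\bar\partial\psi\ge0$. Since $\partial h=h^{1-p}\partial\psi$, we have
$$dd^cw=h^\gamma(\alpha+\gamma h^{-p}G),$$
and (1) reads
$$\alpha+(1-p)h^{-p}G\ge_m\varepsilon h^{p-\delta}\omega .$$
Choose $\lambda\in(0,1)$ with $\lambda(1-p)<\gamma$. Multiply the last inequality by λ and add $(1-\lambda)\alpha\ge_m0$. This gives, for some $c=c(\gamma)>0$,
$$dd^cw\ge_m c\,\bigl(h^{p+\gamma-\delta}\omega+h^{\gamma-p}G\bigr). \tag{4}$$

**Lemma 1.** *Let $f\ge0$ be $C^2$ and let $a\ge0$ be a constant. Wherever $s=f+a$ is positive,*
$$dd^c\bigl(f(\psi+w)+aw\bigr)\ge_m h^{p-\gamma}\Bigl(c\,s\,h^{2\gamma-\delta}-C\frac{|\partial f|^2}{s}-C|dd^cf|\Bigr)\omega, \tag{5}$$
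*with $c,C>0$ independent of $f$ and $a$.*

*Proof.* The left side equals
$$f\alpha+s\,dd^cw+(1+h^\gamma)\bigl(i\partial f\wedge\bar\partial\psi+i\partial\psi\wedge\bar\partial f\bigr)+(\psi+w)\,dd^cf .$$
The first term is $m$-positive. By Cauchy–Schwarz, the third is at least
$$-c\,s\,h^{\gamma-p}G-Cs^{-1}h^{p-\gamma}|\partial f|^2\omega,$$
with $c$ as in (4). Apply (4) to the second term and (3) to the fourth. The multiples of $G$ cancel. ∎

Two choices of $(f,a)$ give all the barriers we need.

**Lemma 2.** *Let $\eta\in C^2(\Omega)$, with $0\le\eta\le1$, be constant outside a compact set.*

*(a) If $\gamma\le\delta/2$ and $a\ge1$ is large, then $\eta(\psi+w)+aw$ is strictly $m$-sh at every point of $\Omega\setminus S$.*

*(b) There is $b_\eta\in\mathcal D$ that is bounded on the interior of $\{\eta=0\}$ and satisfies $b_\eta\le\psi$ on $\{\eta=1\}$.*

*Proof.* (a) Take $f=\eta$. Since $h^{2\gamma-\delta}$ has a positive lower bound, the bracket in (5) is at least $c'a-C'$. This is positive for large $a$.

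(b) Fix $0<\gamma<\delta/2$ and an integer $N\ge3$ with $(N-2)(\delta/2-\gamma)\ge\gamma-p$. Take $f=\eta^N$ and $a=0$ in (5):
$$dd^c\bigl(\eta^N(\psi+w)\bigr)\ge_m h^{p-\gamma}\eta^{N-2}\bigl(c\,\eta^2h^{2\gamma-\delta}-C'\bigr)\omega .$$
This also holds where $\eta=0$, since both sides vanish there.

The bracket is negative only where $\eta\le C''h^{\delta/2-\gamma}$. On that set $h^{p-\gamma}\eta^{N-2}$ is bounded, by the choice of $N$. So the right side is at least $-M\omega$ for some $M>0$. Therefore
$$b_\eta=\eta^N(\psi+w)+M\rho\le0$$
is $m$-sh off $S$. It extends by (F2), lies in $\mathcal D$ by (3), and has the stated properties. ∎

## 3. Proof of Theorem 1

### Step 1: (ii) and (iii)

The function ψ is itself a competitor, which gives (ii).

Let $z\notin\operatorname{supp}\theta$. Choose η as in Lemma 2, vanishing near $z$, with $1-\eta$ compactly supported in $\Omega\setminus\operatorname{supp}\theta$. Then $b_\eta$ is a competitor that is bounded near $z$. This gives (iii).

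### Step 2: the estimate (2), and (iv)

Take $\gamma=\delta/2$. Given a compact set $L$, choose $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $L$. For $\tau\in\{\theta,1-\theta\}$ put
$$u_\tau=(\zeta\tau+1-\zeta)(\psi+w)+aw .$$
By Lemma 2(a), both functions are strictly $m$-sh on $\Omega\setminus S$ for large $a$. They satisfy $u_\tau\le\tau\psi$, and also $u_\tau\le\psi$ off $\operatorname{supp}\zeta$. We claim that
$$u_\theta\le\psi_\theta\le\psi-u_{1-\theta}\quad\text{on }\Omega\setminus S. \tag{6}$$

The first inequality holds because $u_\theta$ extends to a competitor. For the second, take a competitor φ and $0<t<1$, and set
$$F=\varphi+u_{1-\theta}-t\psi\quad\text{on }\Omega\setminus S.$$
Off $\operatorname{supp}\zeta$ we have $F\le0$. Moreover $F\le(1-t)\psi+C_\varphi$, so $F\to-\infty$ at $S$.

If $F$ were positive somewhere, it would therefore attain its maximum at some $x\in\Omega\setminus S$. By (F1),
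$$t\,dd^c\psi(x)\ge_m dd^cu_{1-\theta}(x).$$
Then $dd^c\psi(x)$ would be strictly $m$-positive, contradicting $H(\psi)=0$ off $S$.

So $F\le0$. Letting $t\to1$ gives $\varphi\le\psi-u_{1-\theta}$. The right side is continuous on $\Omega\setminus S$ and independent of φ, so (6) follows.

On $L\setminus S$, (6) gives $|\psi_\theta-\theta\psi|\le(a+1)|w|$. This proves (2), and (iv) follows from (3).

### Step 3: the singularity type

If $p>-\delta/2$, the right side of (2) is bounded. This is the required statement off $S$. To extend it to points $z\in S$, it suffices by (F2) to check that
$$\limsup_{x\to z,\ x\notin S}(\theta\psi)(x)=(\theta\psi)(z).$$

If $\theta(z)>0$, both sides are $-\infty$. Suppose that $\theta(z)=0$. By (4) with $\gamma=\delta-p$, and (F2), the function $h^\delta-c'(\theta+|x-z|^2)$ is $m$-sh in a coordinate ball about $z$ for small $c'>0$. It vanishes at $z$, so it is nonnegative somewhere on each small sphere about $z$. At such points $h>0$ and $|\theta\psi|\le h^\delta|K_p(h)|/c'$. This tends to $0$ with the radius, so both sides are $0$.

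### Step 4: (i)

Off $S$ we use the usual balayage argument. By Choquet's lemma, there are competitors $\varphi_j\ge\psi$ increasing almost everywhere to $\psi_\theta$. Their Poisson modifications on a small ball $B\Subset\Omega\setminus S$ are still competitors, because θψ is bounded on $\bar B$. So these also increase almost everywhere to $\psi_\theta$, and (F3) gives $H(\psi_\theta)=0$ on $B$.

On $S$ we use a comparison of polar masses. For $m=n$ in $\mathbb C^n$ it is contained in [ACCH, Lemma 4.1]. Here it follows from Demailly's maximum construction [De], localized by $b_\eta$.

**Lemma 3.** *Let $u,v\in\mathcal D$. Suppose that $u\le v$ on an open set $U$ and that $u=-\infty$ on $U\cap S$. Then $H(v)\le H(u)$ on $U\cap S$.*

*Proof.* Let $E\subset U\cap S$ be compact, let $W$ be open with $E\subset W\Subset U$, and let $t>1$. Choose $A>0$ with $A\psi\le tu$. Choose η as in Lemma 2, vanishing near $E$, with $1-\eta$ compactly supported in $W$. Put
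$$g=\max(tu,\ v+Ab_\eta)\in\mathcal D.$$
Near $E$ we have $g=v+Ab_\eta$, because $b_\eta$ is bounded there and $(t-1)u\to-\infty$ at $E$. On $\{\eta=1\}$ we have $g=tu$. By (F4),
$$H(v)(E)\le H(v+Ab_\eta)(E)=H(g)(E)\le H(g)(W)=t^mH(u)(W).$$
Let $W\downarrow E$ and $t\downarrow1$. ∎

Fix $z\in S$. If $\lambda>\theta(z)$, then (iv) and (F2) give $\lambda\psi\le\psi_\theta$ near $z$. By Lemma 3, $H(\psi_\theta)\le\lambda^mH(\psi)$ on $S$ near $z$. If $0<\lambda<\theta(z)$, both inequalities are reversed.

Since θ is continuous, for each $\sigma>0$ we obtain
$$(\theta^m-\sigma)H(\psi)\le H(\psi_\theta)\le(\theta^m+\sigma)H(\psi)$$
locally on $S$, hence on all of $S$. Letting $\sigma\to0$ proves (i), and completes the proof of Theorem 1. ∎

## 4. Complements

### The exponent in (2) is optimal

Let $\Omega=\{|z|<1/2\}\subset\mathbb C^n$ with the flat metric, and suppose that $p=1-n/m<-1/2$. Take $h=|z|^2$, $\delta=1$ and $\theta=\frac12+\operatorname{Re}z_1$.

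For $\lambda>1/2$, the function λψ is a competitor. For $0<\lambda<1/2$, every competitor is at most $\lambda(\psi-K_p(1/4))$, by the comparison principle on annuli. Hence $\psi_\theta=\psi/2+O(1)$. Along the real $z_1$-axis, $|\psi_\theta-\theta\psi|$ is therefore comparable to $h^{p+1/2}$ near $0$.

### Approximate solutions

In [M, Theorem 3.5], ψ need not be $m$-sh. The same proof covers this case.

Let $0\le h\le1$ be $m$-sh, with $S=\{h=0\}$ closed and $m$-polar. Suppose that $h$ is $C^2$ and satisfies (1) off $S$. Put $\psi=K_p(h)$ with $p\le0$, and put $e=c_0h^{p-\delta+\kappa}$ with $c_0,\kappa>0$. Assume that at every point of $\Omega\setminus S$,
$$dd^c\psi+e\omega\ge_m0,\qquad dd^c\psi-e\omega\ \text{ is not strictly }m\text{-positive}. \tag{7}$$

The hypotheses of [M, Theorem 3.5] imply (7), with $\kappa=\tilde\gamma+\delta-1$ in the notation there and $c_0$ large. His first hypothesis is the first half of (7). His second provides a product $T$ of $m-1$ $m$-positive forms and $\omega^{n-m}$ such that $\omega\wedge T>0$ and $(dd^c\psi-e\omega)\wedge T\le0$. By Gårding's inequality, this gives the second half.

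In this setting, define $\mathcal D$ with $\psi-1$ in place of ψ. Since $\psi_{\lambda\theta}=\lambda\psi_\theta$ for $\lambda>0$, any bounded weight $\theta\ge0$ can be scaled so that $\theta\le1$.

**Theorem 2.** *In this setting, let $\theta\in C^2(\Omega)$ with $0\le\theta\le1$.*

- *Conclusions (iii) and (iv) hold.*
- *Estimate (2) holds with $K_{p+\gamma}$ in place of $K_{p+\delta/2}$, whenever $0<\gamma<\kappa$ and $\gamma\le\delta/2$.*
- *If $p>-\min(\kappa,\delta/2)$, then $\psi_\theta$ and θψ have the same singularity type.*
- *There exists $\tilde\psi\in\mathcal D$ with $\tilde\psi/\psi\to1$ at $S$. For every such function, $H(\psi_\theta)=\mathbf 1_S\theta^mH(\tilde\psi)$.*

The last assertion gives a meaning to (i) when $H(\psi)$ is undefined on $S$. If ψ is $m$-sh, one can take $\tilde\psi=\psi$.

*Proof.* In Section 2, use $\alpha+e\omega\ge_m0$ in place of $\alpha\ge_m0$. This adds $-h^\gamma e\omega$ to the right side of (4), and $-Cse\omega$ to the right side of (5).

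Take $\gamma<\kappa$. Then $e=o(h^{p+\gamma-\delta})$ as $h\to0$, so
$$(C+1)e\le\tfrac c2h^{p+\gamma-\delta}+C'.$$
Thus (5) holds with $c$ halved and with $s(e-C')\omega$ added to its right side. Lemma 2(b) follows as before. After adding a large multiple of ρ, the function $u$ of Lemma 2(a) satisfies $dd^cu\ge_m(e+1)\omega$.

The proof of (iii) is unchanged. In Step 2, use these functions $u$ and the given γ. At the maximum point we get $t\,dd^c\psi\ge_m(e+1)\omega$, contradicting (7).

In Step 3, choose an admissible $\gamma>-p$ in (2). The use of (4) with $\gamma=\delta-p$ remains valid near $z$, because the extra term $-c_0h^\kappa\omega$ tends to zero there.

Finally, Lemma 2(b) with $\eta\equiv1$ gives a competitor $b_1\in\mathcal D$ with $b_1/\psi\to1$ at $S$. So $\psi_\theta\in\mathcal D$, and (F4) holds by the appendix. Repeat Step 4, with $\varphi_j\ge b_1$ in the balayage, with $\psi-1$ and $b_\eta-1$ in the proof of Lemma 3, and with $\tilde\psi$ in the final comparison. ∎

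**Remark.** The statement of [M, Theorem 3.5] also includes $\psi_\theta\ge(\max\theta)\psi-C$. This is immediate when ψ is $m$-sh, but it can fail otherwise.

In the ball above, take $n=4$, $m=2$, $p=-1$, $\theta\equiv1$ and $h=|z|^2/(1-|z|)$. Then $dd^ch\ge\omega$ and $\psi=-|z|^{-2}+|z|^{-1}$. The hypotheses in [M] hold with $\delta=1$, $\tilde\gamma=1/2$ and $T=dd^c(-|z|^{-2})\wedge\omega^2$. But comparison on annuli gives
$$\psi_\theta\le4-|z|^{-2}=\psi+4-|z|^{-1}.$$
This does not affect Theorem 1.

## Appendix: proof of (F4)

Lemma 2(b), whose proof does not use (F4), reduces the claim to the classical case of functions bounded near the boundary of a ball (compare [De]).

Let $u\in\mathcal D$, with constant $A$. Let $u_j$ and $v_j$ be locally bounded $m$-sh functions decreasing to $u$ near a point $z$. It suffices to show that $H(u_j)$ and $H(v_j)$ converge to a common limit near $z$. For $z\notin S$, this is (F3).

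For $z\in S$, take a small coordinate ball $B$ about $z$ and a cutoff $\eta\in C_c^\infty(B)$ equal to $1$ near $z$. For large $M$, the function $b=(A+1)b_\eta+M$ exceeds $u_1$ and $v_1$ near $\partial B$. Also $b\le u$ near $z$. Replace $u_j,v_j$ by $\max(u_j,b),\max(v_j,b)$. This changes nothing on a fixed neighbourhood of $z$, and all the functions now equal $b$ near $\partial B$.

Let $g\ge0$ be smooth and plurisubharmonic on $\bar B$, and put $I(v)=\int_Bg\,H(v)$. If $v\ge v'$ are bounded $m$-sh functions that agree near $\partial B$, integration by parts gives
$$I(v)-I(v')=\sum_{k=0}^{m-1}\int_B(v-v')\,dd^cg\wedge(dd^cv)^k\wedge(dd^cv')^{m-1-k}\wedge\omega^{n-m}\ge0 .$$
So $I(u_j)$ and $I(v_j)$ decrease to finite limits. By (F3),
$$\lim_kI(v_k)\le\lim_kI(\max(u_j,v_k))=I(u_j)\quad\text{for every }j.$$
By symmetry, the two limits agree. Every test function on $B$ is a difference of two such functions $g$, which proves the claim. ∎

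This argument does not use the hypothesis $\psi\in\mathcal E_m$. In Theorem 1 it is therefore enough to assume instead that ψ is $m$-sh, with $H(\psi)=0$ off $S$.
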